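# Quasi-actions on trees without coboundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mosher, Sageev and Whyte proved that a cobounded quasi-action on a bushy tree of bounded valence is quasiconjugate to an isometric action on a tree. We remove both coboundedness and bushiness. The conclusion holds, with uniform constants, for every quasi-action on every bounded valence tree that is not quasi-isometric to a line. If the tree is only locally finite, it still holds for finitely generated groups. For arbitrary groups it then holds topologically at infinity, but it can fail metrically.

## 1. Introduction

Trees are simplicial unless called ℝ-trees. A connected graph is identified with its vertex set, with the path metric, and N_r denotes the closed r-neighbourhood. Actions on graphs are by automorphisms and may invert edges.

A *(K,C)-quasi-action* of G on X assigns to each g a (K,C)-quasi-isometry x ↦ g·x, so that 1·x = x and d(g·(k·x), (gk)·x) ≤ C. An *L-quasiconjugacy* is an (L,L)-quasi-isometry f with d(f(g·x), g·f(x)) ≤ L for all g and x. A set is *r-connected* if any two of its points are joined by a chain in it with steps of length at most r. It is *coarsely connected* if this holds for some r. A tree is *bushy* if every point is uniformly close to a vertex with at least three unbounded complementary components.

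### Previous results

Mosher, Sageev and Whyte [MSW, Theorem 1] proved that a **cobounded** quasi-action on a **bushy** tree of **bounded valence** is quasiconjugate to an action on another such tree. Margolis [Mar] extended the first half of their argument to proper hyperbolic spaces, again for cobounded quasi-actions.

The strongest extension for trees that I know is due to Button [Bu, Theorem 1.3]. He assumes that quasi-orbits are coarsely connected and embed quasi-isometrically in a tree and in a proper space. He concludes that the quasi-action *restricted to a quasi-orbit* is quasiconjugate to an action on a bushy bounded valence tree or a point, or to a quasi-action on ℝ. This does not give a quasiconjugacy on the whole tree. It also excludes quasi-orbits that are not coarsely connected, such as those of any proper quasi-action of an infinitely generated group.

Coboundedness is a real restriction in theorems of this kind. For n ≥ 4, cobounded quasi-actions on ℍⁿ are quasiconjugate to isometric actions on ℍⁿ, but some non-cobounded ones are not [Tu, FS]; see [MSW, §2.1].

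### New results

**Theorem A.** *For all K, C, Δ there is L with the following property. Let T be a tree of valence at most Δ that is not quasi-isometric to ℝ. Then every (K,C)-quasi-action of any group on T is L-quasiconjugate to an action on a tree of valence at most L.*

**Theorem B.** *Let G quasi-act on a locally finite tree T that is not quasi-isometric to ℝ.*

1. *If G is finitely generated, or more generally if quasi-orbits are coarsely connected, then the quasi-action is quasiconjugate to an action on a locally finite tree.*
2. *For arbitrary G, there are an action of G on a locally finite tree T′ and an equivariant homeomorphism Ends(T) → Ends(T′). Moreover, a subset of G has bounded quasi-orbits in T if and only if it has bounded orbits in T′.*

**Theorem C.** *Some countable group has a quasi-action on a locally finite bushy tree that is not quasiconjugate to an isometric action on any ℝ-tree. Also, the quasiconjugacy constant in Theorem A cannot be chosen independently of Δ.*

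The line must be excluded. The action of ℤ² on ℝ by the translations m + n√2 has arbitrarily small positive translation lengths, so it is not quasiconjugate to a simplicial action. The case of the line is governed by quasimorphisms and is analysed in [Bu, §9]. Thus neither hypothesis on T in Theorem A can be dropped.

Theorem A also removes the cocompactness hypothesis from [MSW, Theorem 5]. This gives the full Cantor set analogue of the Sullivan–Tukia theorem for S².

**Corollary D.** *Let T be a bushy tree of bounded valence. Every uniformly quasiconformal action on ∂T, in the sense of [MSW, §5.1], is quasiconformally conjugate to the boundary action of an action on a bushy tree of bounded valence.*

The proofs have two parts. Section 3 replaces the quasi-action by an action on a locally finite graph. Sections 4–6 construct invariant tree-decompositions of locally finite graphs quasi-isometric to trees, with no assumption on the number of orbits (Theorem 9).

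Two results are related to the second part. Chen, Poulin, Tao and Tserunyan [CPTT, Theorem 1.2] prove a Borel analogue for bounded degree, in a setting that permits non-invariant choices. Jacobs and Knappe [JK] construct invariant decompositions of locally finite chordal graphs.

## 2. Projections to trees

Let c ≥ 1 be an integer. A *c-projection* of a connected graph X is a surjection π: X → S onto a tree such that

d(πx, πy) ≤ d(x,y) ≤ d(πx, πy) + c.

Its fibres have diameter at most c, and it maps connected subgraphs onto subtrees. Hence:

**(P)** Every path from x to y meets the fibre over each vertex of [πx, πy].

If X is locally finite then so is S, and π identifies their ends.

Say that x *separates* p and p′ if every path from p to p′ meets N_c(x). Then:

**(S1)** If πx ∈ [πp, πp′], then x separates p and p′.

**(S2)** If x separates each two of p₁, p₂, p₃, then πx is within 2c of the median of πp₁, πp₂, πp₃.

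Statement (S1) follows from (P). For (S2), we have

d(πp_i, πx) + d(πx, πp_j) ≤ d(p_i, p_j) + 2c ≤ d(πp_i, πp_j) + 3c.

So πx is within 3c/2 of each of the three segments [πp_i, πp_j]. The largest of these three distances is its distance to the median.

**Layering trees.** Let ℓ: X → ℤ be 1-Lipschitz. The graph R(ℓ) has a vertex (n,Q) for each n ∈ ℓ(X) and each component Q of the subgraph induced on {ℓ ≥ n}. We join (n,Q) to its *parent* (n−1,Q′), where Q ⊂ Q′, whenever n−1 ∈ ℓ(X).

Since X is connected, ℓ(X) is an interval, each Q contains a vertex with ℓ = n, and any two vertices of R(ℓ) have a common ancestor. So R(ℓ) is a tree.

The next lemma is known [CD, Ke]. We include the short proof.

**Lemma 1.** *A connected graph X that is (λ,λ)-quasi-isometric to a tree has a c-projection with c = c(λ).*

*Proof.* Stability of quasigeodesics in a tree gives the bottleneck property (compare [Man]). That is, there is an integer a = a(λ) such that every path passes within a of each vertex of any geodesic with the same endpoints. We use only this property, and obtain c = 4a+2.

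Fix o ∈ X. Put ℓ = d(o,·), S = R(ℓ), and πx = (ℓ(x),Q) with x ∈ Q. The map π is surjective and 1-Lipschitz.

Suppose πx = πy and ℓ(x) = n. If n ≤ a then d(x,y) ≤ 2a. Otherwise, let z be at distance a+1 from x on a geodesic from x to o. Go from x to y inside {ℓ ≥ n}, and then to o along a geodesic. This path has a vertex w within a of z. Since ℓ(w) < n, the vertex w lies on the second part, and d(w,y) ≤ 2a+1. Hence d(x,y) ≤ 4a+2 = c.

For general x and y, follow geodesics towards o until both reach the fibre over the nearest common ancestor of πx and πy. This gives d(x,y) ≤ d(πx,πy) + c. ∎

For a tree S and an integer D ≥ 1, let S[D] be the set of midpoints of geodesics of length 2D.

**Lemma 2 (pruning).** *If S[D] is empty, then diam S < 2D. Otherwise S[D] is an Aut(S)-invariant subtree whose D-neighbourhood is S. If S is (L,L)-quasi-isometric to a locally finite tree T and D ≥ L², then S[D] is locally finite. If moreover T has valence at most Δ, the valence of S[D] is bounded in terms of L, D, Δ.*

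*Proof.* A vertex lies in S[D] exactly when geodesics of length D leave it in two different directions. This property passes to vertices between two such vertices, so S[D] is a subtree. If x were at distance more than D from S[D], the first vertex outside S[D] on the way to x would also have the property.

Let s ∈ S[D]. Each edge of S[D] at s begins a geodesic of length D in S. The far endpoints of these geodesics are pairwise 2D apart. Their images in T are therefore distinct, and they lie in a ball of radius LD+L. ∎

## 3. Passing to a locally finite graph

In [MSW] this step uses partitions of the space of ends. These do not detect finite branches or long unbranched arcs. Near branching we use a finite-scale version of their idea. Elsewhere we use the distance to the branching.

**Proposition 3.** *Every (K,C)-quasi-action of G on a locally finite tree T not quasi-isometric to ℝ is quasiconjugate to an action on a connected locally finite graph Γ, with constants depending only on K and C. If T has valence at most Δ, the degree of Γ is bounded in terms of K, C, Δ.*

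*Proof.* In this proof, "uniform" means depending only on K and C.

**Step 1: an action on a large graph** (compare [Man, Proposition 4.4]). Let G act on X = G × T by left multiplication on the first factor, and put q(g,v) = g·v. Join distinct x, y ∈ X if d(q(kx), q(ky)) ≤ 1 for some k ∈ G.

Then G acts on the graph X, the map q is onto, and d(q(gx), g·q(x)) ≤ C. With λ = ⌈K(1+3C)⌉ we have

d(qx,qy)/λ ≤ d(x,y) ≤ d(qx,qy) + 1.

For the first inequality, adjacent x and y satisfy d(k·qx, k·qy) ≤ 1+2C for some k. For the second, lift a geodesic of T.

So q is a uniform quasiconjugacy, and its fibres have diameter at most 1. Take a c-projection π: X → S with c uniform, and set

ρ = λc + 1,  D = ρ + 5c + 2.

Let Y be the set of x ∈ X that separate each two of some three vertices at distance at least D from x. Call these three vertices *witnesses* for x. The set Y is G-invariant.

**Step 2: the case Y = ∅.** By (S1), S contains no tripod with three legs of length D. So S[D] has valence at most 2. It is not a line, by the hypothesis on T. If it is empty or uniformly bounded, take Γ to be a point.

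Otherwise J = S[D] is a long segment or a ray. Transported to J, the elements of G are maps with uniformly dense image that change distances by a uniform additive amount. Such a map sends an endpoint uniformly close to an endpoint. A point of J is determined by its distance from an endpoint, so the map is uniformly close to an automorphism of J.

When J is longer than a uniform constant, this automorphism is unique and depends homomorphically on the group element. Take Γ = J.

From now on assume Y ≠ ∅.

**Step 3: cells in Y.** For x, y ∈ Y, write x ≈ y if d(x,y) ≤ 1 and x and y separate the same pairs among the vertices at distance more than ρ from both. The *cells in Y* are the classes of the equivalence relation generated by ≈.

*The cell of x lies in N_{5c}(x).* Let x = x₀ ≈ x₁ ≈ ⋯, and fix witnesses for x. Suppose x_i separates each two of them. By (S2), d(x,x_i) ≤ 5c. The witnesses are therefore at distance at least D−5c−1 > ρ from both x_i and x_{i+1}. So x_{i+1} also separates each two of them. The claim follows by induction.

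*Each fibre q⁻¹(v) meets finitely many cells in Y.* Let 𝒰 be the finite set of components of T − N_{λc}(v), and let x ∈ q⁻¹(v). For U ∈ 𝒰, the set q⁻¹(U) is connected and misses N_c(x). These sets contain every vertex at distance more than ρ from x. Thus the separation of such vertices by x is recorded by a binary relation on 𝒰.

Two points of Y ∩ q⁻¹(v) that give the same relation are ≈-related. So the fibre meets at most 2^{|𝒰|²} cells in Y.

**Step 4: cells far from Y.** Let h = d(·,Y). The remaining *cells* are the components of the level sets {h = n} for n ≥ 6c. Each fibre of q meets at most two of them. We show that they have diameter at most 2D+3c.

Let P be a path from a to b in {h = n}, and put I = [πa, πb]. By (P), for each s ∈ I we may choose x_s ∈ P over s. Let m be a middle vertex of I, and choose y ∈ Y with d(x_m,y) = n. Let z be the vertex of I nearest to πy.

Since d(x_z,y) ≥ n, we have d(z,πy) ≥ n−c. Also d(m,z) + d(z,πy) = d(m,πy) ≤ n. Hence d(m,z) ≤ c.

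Let m′ be the median of the images of three witnesses for y. By (S2), d(m′,πy) ≤ 2c < n−c. So m′ lies in the component of S − z containing πy, and this component misses I. Some witness p satisfies m′ ∈ [z,πp]. Then πp lies in the same component, and

d(z,πp) = d(z,m′) + d(m′,πp) ≥ (n−3c) + (D−3c) ≥ D.

By (S1), x_z separates each two of a, b, p. But x_z ∉ Y, so one of a, b is at distance less than D from x_z. Hence I has length at most 2D+2c, and d(a,b) ≤ 2D+3c.

**Step 5: the graph.** The group G permutes the cells. They have uniformly bounded diameter, and every vertex of X is within 6c of one. Let Γ have the cells as vertices, two being adjacent when their distance in X is at most 12c+1. Then Γ is connected, and choosing a point in each cell gives a uniform quasiconjugacy Γ → X.

A ball of radius r in X maps into a ball of radius λr in T. By Steps 3 and 4, it meets finitely many cells. Their number is bounded in terms of r, K, C, Δ when T has valence at most Δ. This proves the assertions about the degree. ∎

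## 4. Invariant decompositions

In Sections 4–6, Γ is a connected locally finite graph with a c-projection π: Γ → S, and H is a group acting on Γ. The projection is not assumed to be equivariant.

An *H-decomposition* of Γ consists of a tree R with an H-action and finite nonempty subtrees R_v, for v ∈ Γ, such that:

- R_{gv} = gR_v for all g ∈ H;
- R_v meets R_w whenever v and w are adjacent;
- every vertex and every edge of R lies in some R_v.

The *bag* of a vertex t ∈ R is V_t = {v : t ∈ R_v}. The *adhesion set* of an edge tt′ is the nonempty set V_t ∩ V_{t′}. The decomposition is *L-bounded* if all bags have diameter at most L in Γ and all R_v have diameter at most L.

**Lemma 4.** *For an L-bounded H-decomposition, any map φ with φ(v) ∈ R_v is a quasiconjugacy Γ → R, with constants depending only on L.*

*Proof.* The map is 2L-Lipschitz, has L-dense image, and is equivariant up to error L. Since adjacent bags intersect, d(v,w) ≤ L(d(φv,φw)+1). ∎

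**Torsos.** The *torso* Γ_t is the graph on V_t in which two vertices are adjacent if they are adjacent in Γ or lie in a common adhesion set at t. The stabiliser H_t acts on it.

Consider a path in Γ with endpoints in V_t and nonempty interior outside V_t. The subtrees of its interior vertices all lie in one component of R − t, so its endpoints lie in a common adhesion set. Hence Γ_t is connected, and d_{Γ_t} ≤ d_Γ on V_t.

If the adhesion sets at t have diameter at most D, where D ≥ 1, then also d_Γ ≤ D·d_{Γ_t}. In that case:

**(T)** Γ_t is locally finite, and π is a quasi-isometry from Γ_t to the subtree spanned by π(V_t), with constants depending only on c and D. By Lemma 1, Γ_t has a c′-projection with c′ = c′(c,D).

**Lemma 5 (refinement).** *Let R be an H-decomposition with finite adhesion sets. For one vertex t in each orbit, let R^t be an H_t-decomposition of Γ_t, and define R^t for all other t by translation. Then Γ has an H-decomposition R′ whose vertices are the vertices and edges of the trees R^t, and whose bags are the corresponding bags and adhesion sets. If all R_v have diameter at most a and all R^t_v have diameter at most b, then all R′_v have diameter at most (a+1)(2b+1).*

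*Proof.* Let Z be the adhesion set of an edge tt′. It is a finite clique in Γ_t. By the Helly property of subtrees, ⋂_{v∈Z} R^t_v is a nonempty finite subtree. Its centre z(t,t′) is a vertex of the barycentric subdivision of R^t.

Form R′ from the disjoint union of these subdivisions by joining z(t,t′) to z(t′,t) for each edge tt′ of R. This is a tree with an H-action.

Let R′_v consist of the subdivided trees R^t_v, for t ∈ R_v, together with the new edges corresponding to the edges of R_v. It is a finite subtree satisfying the stated bound. If v and w are adjacent in Γ, they are adjacent in some torso, so R′_v meets R′_w. Equivariance and the covering condition are immediate. ∎

**Layering decompositions.** Let ℓ: Γ → ℤ be H-invariant and 1-Lipschitz. Then R(ℓ) is an H-decomposition, with

R_v = {(n,Q) : v ∈ Q and n ∈ {ℓ(v)−1, ℓ(v)}}.

These subtrees have diameter at most 1. The bag of (n,Q) is Q ∩ {ℓ ≤ n+1}.

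Call an integer function b on a tree *radial* if, up to an additive constant, it is the distance from a vertex or an edge midpoint, or a Busemann function. A radial function satisfies

d(s,s′) ≤ b(s) + b(s′) − 2 min_{[s,s′]} b + 1.

This gives the following bound.

**(R)** Suppose b: S → ℤ satisfies bπ ≤ ℓ ≤ bπ + 2c and is radial on π(Q). Then the bag of (n,Q) has diameter at most 8c.

Indeed, let x and y be in the bag. Then [πx,πy] ⊂ π(Q), so b ≥ n−2c on this segment, while b ≤ n+1 at its endpoints. Hence d(x,y) ≤ (4c+3) + c ≤ 8c.

**Lemma 6.** *If Γ has at most one end, it has an 8c-bounded H-decomposition.*

*Proof.* By (R), it suffices to find a radial function b on S and an invariant 1-Lipschitz function ℓ with bπ ≤ ℓ ≤ bπ+2c.

If Γ is finite, take ℓ(x) = max_y d(x,y) and b(s) = max_{s′} d(s,s′). The latter is a constant plus the distance from the centre of S.

Otherwise S is locally finite and one-ended. Let b be an integer Busemann function, so that b → −∞ along every ray, and put β = bπ. If a sequence x_i leaves every finite subset of Γ, then for fixed x, y and all large i,

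|d(x,x_i) − d(y,x_i) − (β(x) − β(y))| ≤ c.

Applying this also to gx, gy and the sequence gx_i gives

|(β(gx) − β(x)) − (β(gy) − β(y))| ≤ 2c.

Suppose that β(gx) − β(x) > 2c for some g and x. Then β(gy) > β(y) for every y. If P is a path from x to gx, then ⋃_{i≥0} g^iP is infinite and connected, and β is bounded below on it. Its image in S contains a ray, which is a contradiction.

Therefore ℓ(x) = max_{g∈H} β(gx) is finite and has the required properties. ∎

## 5. Nested cuts

For a vertex set A, write A* for its complement, δA for the set of edges between A and A*, and ∂A for the set of endpoints of these edges.

A *cut* is a nonempty proper subset A with δA finite. Its *size* is |δA|. It is determined by δA up to complementation. It is *tight* if A and A* are both connected.

Two cuts A and B *cross* if all four *corners* A∩B, A∩B*, A*∩B, A*∩B* are nonempty. A family of cuts is *nested* if no two members cross. Every vertex or end of Γ lives in exactly one of A and A*. A cut *splits* a pair of vertices or ends if they live on different sides.

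**Lemma 7.** *If A is a tight cut, then ∂A is 4c-connected, and so diam ∂A ≤ 8c|δA|. If tight cuts A and B cross, then d(∂A,∂B) ≤ 4c.*

*Proof.* Let u, v ∈ ∂A. If πu = πv, then d(u,v) ≤ c. Otherwise let s₀,…,s_n be the geodesic from πu to πv.

The subtrees π(A) and π(A*) both come within 1 of s₀ and of s_n. So both contain s_i for 0 < i < n. The fibre over such an s_i thus meets A and A*. A geodesic between two such points contains some z_i ∈ ∂A, and d(πz_i,s_i) ≤ c. With z₀ = u and z_n = v, we get d(z_i,z_{i+1}) ≤ 3c+1 ≤ 4c.

If d(∂A,∂B) > 4c, the connected set N_{4c}(∂A) misses ∂B. So it lies on one side of B, say in B. Then B* is connected and misses ∂A, so it lies on one side of A. Thus A and B do not cross. ∎

The next lemma is a version of the structure tree theorem of Dicks and Dunwoody [DD, Du]. The proof uses the crossing-number argument of Dunwoody and Krön [DK].

**Lemma 8.** *Let F be an H-invariant set of edges and let k ≥ 0. Call a cut admissible if δA ⊂ F and |δA| ≤ k. There is an H-invariant, complement-closed, nested family 𝒩(F,k) of tight admissible cuts that splits every pair of vertices or ends split by some admissible cut.*

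*Proof.* An admissible cut of least size splitting a given pair is tight. Otherwise, replace a disconnected side by its component in which a member of the pair lives. This replaces δA by a proper subset.

For a tight cut A, let μ(A) be the number of tight cuts of size at most k that cross A. It is finite by Lemma 7 and local finiteness. Call A *optimal* for a pair p if, among admissible cuts splitting p, it has least size and, subject to that, least μ. Let 𝒩(F,k) consist of all cuts that are optimal for some pair. Only nestedness needs proof.

Suppose A is optimal for p, B is optimal for p′, and they cross. We claim that, after replacing A or B by its complement and possibly changing p′,

(∗) A∩B splits p and A*∩B* splits p′.

If B does not split p, arrange that both members of p live in B, and that the member of p′ living in B* lives in A*. Then (∗) holds. The case where A does not split p′ is symmetric. In the remaining case both cuts split both pairs, so B is also optimal for p. Take p′ = p, and arrange that a member of p lives in A∩B. This proves the claim.

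The boundary edges of both corners lie in F, and

|δ(A∩B)| + |δ(A*∩B*)| ≤ |δA| + |δB|.

By (∗) and minimality, the two corners have sizes exactly |δA| and |δB| respectively. Optimality now gives

(∗∗) μ(A∩B) + μ(A*∩B*) ≥ μ(A) + μ(B).

Consider the contribution of a cut W to the two sides of (∗∗). If W crosses both corners, it crosses both A and B.

If W crosses neither A nor B, then one side of W lies in a side of A, and one side of W lies in a side of B. These must be the same side of W, since otherwise a side of A and a side of B would cover Γ. So this side of W lies in a corner, and W crosses no corner.

Thus each W contributes at most as much to the left of (∗∗) as to the right. But W = A crosses B and crosses no corner. This contradicts (∗∗). ∎

**The decomposition of a nested family.** Let 𝒩 be an H-invariant, complement-closed, nested family of cuts such that each edge lies in only finitely many δA. Then any two vertices are split by only finitely many members.

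The standard dual tree construction [DD, §II.1] gives an H-tree R and an equivariant map ν from the vertices of Γ to those of R. Taking preimages of half-trees under ν is a bijection from the oriented edges of R to 𝒩.

Let R_v be the subtree spanned by ν(N₁(v)). It contains the edge corresponding to A exactly when v ∈ ∂A. We obtain an H-decomposition whose adhesion sets are the sets ∂A, with the following property.

**(N)** For each t ∈ R and A ∈ 𝒩, either V_t ⊂ A ∪ ∂A or V_t ⊂ A* ∪ ∂A.

Indeed, if t is on the A-side of the edge and v ∈ V_t ∩ A*, then R_v contains that edge.

## 6. Decomposing locally finite quasi-trees

**Theorem 9.** *Let H act on a connected locally finite graph Γ that has a c-projection.*

1. *If Γ has degree at most Δ, it has an L-bounded H-decomposition with L = L(c,Δ).*
2. *If an H-orbit is coarsely connected, Γ has an L-bounded H-decomposition for some L.*
3. *In all cases, Γ has an H-decomposition with finite bags such that, for each finite Z ⊂ Γ, all but finitely many bags are each contained in a component of Γ − Z.*

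*Proof of (1).* We may assume Δ ≥ 2. The fibres of π have at most Δ^{c+1} vertices. So the preimage of a half-tree of S is a cut of size at most k = Δ^{c+2}, and such cuts split every pair of distinct ends. Hence so does 𝒩 = 𝒩(E(Γ),k). Let R be its decomposition.

By Lemma 7, the adhesion sets have diameter at most D = 8ck. If A ∈ 𝒩 and v ∈ ∂A, then δA consists of edges in N_D(v). So the number of edges of R_v is bounded in terms of c and Δ.

Every torso has at most one end. Otherwise, by (T), some bag V_t would accumulate at two distinct ends of Γ. A cut in 𝒩 splitting these ends would have infinitely many vertices of V_t on each side, contrary to (N).

By (T) and Lemma 6, each torso Γ_t has an 8c′-bounded H_t-decomposition, where c′ = c′(c,D). Its bags have diameter at most 8c′D in Γ. Lemma 5 completes the proof.

*Proof of (2).* Some finite-radius neighbourhood Y of the orbit is connected. Put

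h = d(·,Y),  ℓ = max(h,c),  b = d(·,π(Y)).

Then bπ ≤ ℓ ≤ bπ + c. Consider the layering decomposition of ℓ. Its root is (c,Γ).

For any other vertex (n,Q) we have n > c, so π(Q) misses the subtree π(Y). Hence b is radial on π(Q). By (R), all bags except the root bag have diameter at most 8c. So do all adhesion sets.

The root bag {h ≤ c+1} consists of finitely many H-orbits. Its torso therefore has bounded degree, and it has a projection by (T). Apply (1) to this torso, use the one-vertex decomposition for all other torsos, and apply Lemma 5.

*Proof of (3).* We first cut Γ along widely spaced bands, so that each torso has bounded degree.

Fix a vertex o and put h = d(·,Ho). Each set {h ≤ n} consists of finitely many orbits. For j ≥ 1, let F_j be the set of edges with both endpoints in the band {|h − 11cj| ≤ 3c}. Let k_j < ∞ bound the number of edges in N_{3c}(z) over all z with h(z) = 11cj. Put

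𝒩_j = 𝒩(F_j,k_j),  𝒩 = ⋃_j 𝒩_j.

Distinct bands are at least 5c apart. By Lemma 7, 𝒩 is nested and each edge lies in only finitely many δA with A ∈ 𝒩. Let R be the resulting decomposition.

*Claim: h is bounded on each bag.* It suffices to show that vertices x and y with h(x) < 11cj−3c and h(y) > 11cj+3c lie in no common bag.

Choose z on a geodesic from x to y with h(z) = 11cj. Then πz is within c/2 of [πx,πy]. By (P), every path from x to y meets N_{2c}(z). So the component of x in Γ − N_{2c}(z) is a cut splitting x and y. Its boundary edges lie in N_{3c}(z), so it is admissible for (F_j,k_j).

Some A ∈ 𝒩_j therefore splits x and y. Neither vertex lies in the band, so neither lies in ∂A. The claim follows from (N).

Thus each bag V_t meets finitely many H-orbits. Its adhesion sets come from finitely many 𝒩_j, so their diameters are bounded. Hence Γ_t has bounded degree, and it has a projection by (T).

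Apply (1) to the torsos and refine by Lemma 5. The new bags arising from t are subsets of V_t whose diameters in Γ are bounded by some L_t. In particular they are finite.

Finally, let Z be finite. In both decompositions, only finitely many bags meet any given finite set. Each V_t is 4c-connected, because Γ_t is connected and the adhesion sets are 4c-connected. For all but finitely many t we have d(V_t,Z) > 4c, and then V_t lies in one component of Γ − Z.

For each of the remaining t, all but finitely many new bags arising from t are at distance more than L_t from Z. Each of these also lies in one component. ∎

## 7. Proofs of the positive results

**Theorem A.** Proposition 3 and Lemma 1 give a quasiconjugate action on a bounded degree graph Γ with a c-projection. Theorem 9(1) and Lemma 4 give a quasiconjugate action on a tree R. By Lemma 2, we may replace R by an invariant subtree R[D] of bounded valence, or by a point if R[D] is empty. All constants depend only on K, C, Δ. ∎

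**Theorem B(1).** Coarse connectedness of quasi-orbits holds for finitely generated groups and is preserved by quasiconjugacy. Argue as for Theorem A, using Theorem 9(2). ∎

**Theorem B(2).** Take Γ from Proposition 3. The quasiconjugacy identifies Ends(T) with Ends(Γ) equivariantly, and preserves boundedness of orbits of subsets of G.

Let T′ = R be given by Theorem 9(3). It is locally finite, since every edge at t lies in one of the finitely many finite trees R_v with v ∈ V_t.

Let I = {(v,t) : t ∈ R_v}. Its projections to Γ and R are equivariant, surjective and finite-to-one. This proves the assertion about bounded orbits.

The end space of a connected locally finite graph is the Stone space of the Boolean algebra of vertex sets with finite edge boundary, modulo finite sets. Taking preimages embeds the algebras of Γ and R equivariantly in the algebra of subsets of I modulo finite sets. It suffices to show that the two images agree.

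Let A ⊂ Γ have finite edge boundary, and put U = {t : V_t ⊂ A}. By Theorem 9(3) with Z = ∂A, only finitely many bags meet both A and A*. Adjacent bags intersect, so every edge of δU has such a bag at one endpoint. Hence δU is finite. The preimages of A and U in I differ only over these finitely many bags.

Conversely, let U ⊂ R have finite edge boundary, and put A = {v : R_v ⊂ U}. Only finitely many R_v meet both U and its complement, since each of them contains an edge of δU and bags are finite. The subtrees of adjacent vertices intersect. So, as before, δA is finite and the two preimages differ by a finite set. ∎

**Corollary D.** A uniformly quasiconformal action on ∂T extends to a quasi-action on T. This is shown in [MSW, §5.1], where cocompactness is used only afterwards, to deduce coboundedness. Apply Theorem A. The resulting tree is bushy because it is quasi-isometric to T, and the boundary map of the quasiconjugacy is the required conjugacy. ∎

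## 8. Proof of Theorem C

**The graph.** Let G be the free product of groups of order two with generators α_n, β_n, γ_n for n ≥ 1. Let T₀ have vertex set G × {1,2,…} and two kinds of edges:

- vertical edges from (g,n) to (g,n+1);
- edges at level n from (g,n) to (gs,n), labelled s, for s ∈ {α_n, β_n, γ_n}.

This graph is connected. A nontrivial path without backtracking is either monotone vertical or reads a nonempty reduced word, so it is not closed. Thus T₀ is a tree.

Form Γ from T₀ by joining the endpoints of every geodesic at level n that has length at most n and uses at most two of the three labels. Then Γ is locally finite, and G acts on it.

If x and y are adjacent in Γ, every vertex of the T₀-geodesic between them is within Γ-distance 1 of x. Consequently:

(†) Every path in Γ passes within 1 of every vertex of the T₀-geodesic with the same endpoints.

Let w lie on a Γ-geodesic from x to y. The T₀-geodesic from x to y contains a vertex z with d_Γ(x,z) = d_Γ(x,w). Applying (†) to the Γ-geodesic gives d_Γ(z,w) ≤ 2. Hence every path from x to y passes within 3 of w.

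The proof of Lemma 1 now gives a 14-projection π: Γ → T onto a locally finite tree. Transport the action to a quasi-action on T.

The tree T is bushy. Given x = (g,n), the upward vertical rays from x, (gα_n,n) and (gβ_n,n) are geodesic in Γ. By (†), every path between two of them passes within 1 of x. They therefore define three distinct ends, and by (S2) the median of these ends in T is within 28 of πx.

**The obstruction.** Write τ(g) = lim d(x,g^m x)/m for the translation length. In Γ, each of α_nβ_n, β_nγ_n and γ_nα_n has τ ≤ 2/n.

On the T₀-axis of α_nβ_nγ_n, any three consecutive edges have three different labels. So the T₀-nearest-point projection to this axis is 2-Lipschitz from Γ to the axis with its T₀-metric. Hence τ(α_nβ_nγ_n) ≥ 3/2 in Γ.

Now let α, β, γ be isometries of an ℝ-tree whose squares are trivial. Their fixed sets are nonempty closed subtrees, and τ(αβ) = 2d(Fix α, Fix β); see [CM, §1]. Let M be the largest of τ(αβ), τ(βγ), τ(γα).

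The closed M/4-neighbourhoods of the three fixed sets meet pairwise, so they have a common point. Each of α, β, γ moves this point by at most M/2. Therefore τ(αβγ) ≤ 3M/2.

An L-quasiconjugacy changes translation lengths by a factor of at most L. If there were one from Γ to an ℝ-tree with an isometric G-action, we would obtain

3/(2L) ≤ (3/2)(2L/n),

that is, n ≤ 2L² for every n. This is impossible.

**Dependence on the valence.** Perform the same construction with the single level n and the group ⟨α_n, β_n, γ_n⟩. We obtain a bounded degree graph Γ_n with infinitely many ends, and a 14-projection onto a bounded valence tree T_n.

The constants of the induced quasi-actions on T_n are independent of n. But every L-quasiconjugacy from Γ_n to an isometric action on a tree has L ≥ √(n/2). So the quasiconjugacy constants for T_n are unbounded. ∎
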